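# Localization of Inverse Differential Operators by a Single Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the localization theorem of Unser, Tafti, Amini, and Kirshner, on which the discrete-domain theory of Lévy-driven CARMA processes rests. The theorem states that finite differences turn a cascade of regularized inverse operators into a convolution with an exponential B-spline, and likewise for the adjoint cascade. We obtain both identities from one pointwise fact: the difference of two unit steps is a rectangular window. The proof uses no Fourier transform and no property of the differential operator, not even the fact that the inverses invert it. It applies unchanged to causal and anti-causal factors, so that systems with arbitrary complex poles need no separate treatment.

## I. Introduction

In the innovation framework of Unser, Tafti, and Sun [2], a stochastic process is specified as $s=\mathrm L^{-1}w$, where $w$ is a white Lévy noise and $\mathrm L$ is a whitening operator. When the system has poles on the imaginary axis, the inverse has to be regularized by boundary conditions, and it is then no longer shift-invariant. Theorem 1 of [1] shows that suitable finite differences restore shift-invariance and leave a compactly supported impulse response, the exponential B-spline of [4]. This is why the generalized increments of $s$ are stationary with a finite range of dependence, a property that has been exploited for estimation [5] and simulation [6].

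The proof in [1] cancels a pole against a zero in the Fourier domain. It is written out for the adjoint identity, while the direct identity, whose intermediate signals need not be integrable, is left to analogy. The shortest alternative known to us factors the finite difference into a differential operator and a B-spline convolution, and then invokes the right- and left-inverse properties. The first-order factorization is recorded in [1, Sec. V-B], and the underlying operator calculus is developed in [3].

We work with the integral kernel of a single first-order factor. The benefits are as follows.

- **One identity gives both formulas.** They result from integrating the same pointwise relation in one variable or the other.
- **The boundary conditions cancel by subtraction.** No transform is computed and no inverse property has to be established.
- **All poles are treated alike.** The general corollary of [1] comes out of the same argument.

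The ingredients have precedents. The B-spline is classically a differenced Green function [4]. Kernels of shift-variant inverses are used in [5], and their form "Green function minus a null-space correction" appears in [7, Theorem 4]. The annihilation of the correction is offered in [1] as an interpretation of the theorem, and is used in [6] for Poisson inputs. Our contribution is the observation that, when it is performed on the first-order kernel, this cancellation is by itself a proof of the whole theorem.

Section II recalls the operators and writes out their kernels. Section III proves the theorem and derives its consequences for increments. Section IV gives an example and compares the proofs. The Appendix connects our formulas with the Fourier expressions of [1] and admits distributions as boundary functionals.

## II. Review of the Operators

We write $\langle f,g\rangle=\int_{\mathbb R}fg$ for the bilinear pairing, $f^\vee(t)=f(-t)$, $e_\alpha(t)=e^{\alpha t}$, and $\mathrm D=\mathrm d/\mathrm dt$. The unit step $\mathbf 1_+$ is the indicator of $[0,\infty)$. Schwartz's class is denoted by $\mathcal S$, and the space of measurable functions of at most polynomial growth by $\mathcal X$.

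### A. Finite differences and B-splines

For $\alpha\in\mathbb C$, the difference operator and its adjoint are

$$\Delta_\alpha f(t)=f(t)-e^\alpha f(t-1),\qquad \Delta^*_\alpha f(t)=f(t)-e^\alpha f(t+1).\tag{1}$$

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_N)$, we set $\Delta_{\boldsymbol\alpha}=\Delta_{\alpha_1}\cdots\Delta_{\alpha_N}$. The exponential B-splines are

$$\beta_\alpha=\mathbf 1_{[0,1)}\,e_\alpha,\qquad \beta_{\boldsymbol\alpha}=\beta_{\alpha_1}*\cdots*\beta_{\alpha_N},\tag{2}$$

with the normalization of [1, Table II]. In particular, $\beta_{\boldsymbol\alpha}$ is bounded and supported in $[0,N]$.

### B. First-order inverse operators

Let $\alpha=j\omega_0$ with $\omega_0\in\mathbb R$, and let $\rho=\mathbf 1_+e_\alpha$. Let $\varphi_0$ be a finite complex measure supported in some interval $[-R,R]$, with $\hat\varphi_0(-\omega_0)=\langle\varphi_0,e_\alpha\rangle\ne0$. This includes the compactly supported functions and the Dirac impulses used in [1].

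Only the ratio $\varphi_0/\hat\varphi_0(-\omega_0)$ enters the definitions, so we normalize $\langle\varphi_0,e_\alpha\rangle=1$. The regularized inverse of [1, Appendix] and its adjoint are then given, for integrable inputs, by

$$\mathrm I_{\omega_0,\varphi_0}f=\rho*f-\langle\rho*f,\varphi_0\rangle\,e_\alpha,\qquad \mathrm I^*_{\omega_0,\varphi_0}g=\rho^\vee*\big(g-\langle g,e_\alpha\rangle\,\varphi_0\big).\tag{3}$$

Put $c(\tau)=\int_{[\tau,\infty)}e^{\alpha x}\varphi_0(\mathrm dx)$, so that $(\rho^\vee*\varphi_0)(\tau)=e^{-\alpha\tau}c(\tau)$. With the convolutions written out, (3) reads

$$\mathrm If(t)=\int_{\mathbb R}h(t,\tau)f(\tau)\,\mathrm d\tau,\qquad \mathrm I^*g(\tau)=\int_{\mathbb R}h(t,\tau)g(t)\,\mathrm dt,\tag{4}$$

where

$$h(t,\tau)=e^{\alpha(t-\tau)}\big(\mathbf 1_+(t-\tau)-c(\tau)\big).\tag{5}$$

The usual convolution inverses for $\operatorname{Re}\alpha\neq0$ have the same form with a constant $c$. We call each of the operators in Table I a *first-order inverse with pole $\alpha$*.

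**Table I. First-order inverses**

| Type | Pole | $c(\tau)$ |
|---|---|---|
| Causal | $\operatorname{Re}\alpha<0$ | $0$ |
| Anti-causal | $\operatorname{Re}\alpha>0$ | $1$ |
| Regularized | $\operatorname{Re}\alpha=0$ | $\int_{[\tau,\infty)}e^{\alpha x}\varphi_0(\mathrm dx)$ |

In all three cases $h$ is bounded, so $\mathrm I^*$ is defined on $\mathcal S$. In the first two, $h$ decays exponentially in $|t-\tau|$. In the third, $c=1$ to the left of $-R$ and $c=0$ to the right of $R$, so that $h(t,\tau)=0$ for $|\tau|>\max(|t|,R)$. Hence (4) always defines a map $\mathrm I:\mathcal X\to\mathcal X$, and these maps can be cascaded.

## III. Localization and Generalized Increments

### A. The localization theorem

Theorem 1 of [1] is the case $\alpha_n=j\omega_n$, $\mathrm I_n=\mathrm I_{\omega_n,\varphi_n}$, and $f\in\mathcal S$ of the following statement.

**Theorem 1.** *Let $\mathrm I_1,\dots,\mathrm I_N$ be first-order inverses with poles $\alpha_1,\dots,\alpha_N$, not necessarily distinct. Then, for all $\varphi\in\mathcal S$ and $f\in\mathcal X$,*

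$$\mathrm I_1^*\cdots\mathrm I_N^*\,\Delta^*_{\alpha_N}\cdots\Delta^*_{\alpha_1}\varphi=\beta^\vee_{\boldsymbol\alpha}*\varphi,\tag{6}$$

$$\Delta_{\alpha_1}\cdots\Delta_{\alpha_N}\,\mathrm I_N\cdots\mathrm I_1f=\beta_{\boldsymbol\alpha}*f.\tag{7}$$

*Both convolution operators are BIBO-stable and $\mathcal S$-continuous.*

*Proof.* By (5), the terms $h(t,\tau)$ and $e^\alpha h(t-1,\tau)$ have the same exponential factor and the same $c(\tau)$. Therefore

$$h(t,\tau)-e^\alpha h(t-1,\tau)=e^{\alpha(t-\tau)}\big(\mathbf 1_+(t-\tau)-\mathbf 1_+(t-\tau-1)\big)=\beta_\alpha(t-\tau).\tag{8}$$

Integrate (8) against $f(\tau)\,\mathrm d\tau$. Then integrate it against $\varphi(t)\,\mathrm dt$, replacing $t$ by $t+1$ in the second term. The results are

$$\Delta_\alpha\mathrm If=\beta_\alpha*f,\qquad \mathrm I^*\Delta_\alpha^*\varphi=\beta_\alpha^\vee*\varphi.\tag{9}$$

Thus the innermost pair of operators in (6), or in (7), is a convolution. It commutes with the remaining differences, and moving it past them brings the next pair together. After $N$ such steps, (2) gives (6) and (7).

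The stability assertions, which also keep the inputs in (6) within $\mathcal S$ at each step, hold for any bounded kernel $b$ supported in $[-N,N]$. Indeed, $1+|t|\le(1+N)(1+|t-x|)$ for $|x|\le N$, so that

$$\sup_t\,(1+|t|)^r|\mathrm D^p(b*\varphi)(t)|\le(1+N)^r\|b\|_{L_1}\sup_t\,(1+|t|)^r|\mathrm D^p\varphi(t)|$$

for all integers $p,r\ge0$. The case $p=r=0$ is valid for every bounded input. ∎

We now allow zeros. For a polynomial $Q$ of degree less than $N$, let

$$\mathrm L^{-1}=\mathrm I_N\cdots\mathrm I_1\,Q(\mathrm D),\qquad \mathrm L^{-1*}=Q(-\mathrm D)\,\mathrm I_1^*\cdots\mathrm I_N^*.$$

These include the $N$th-order inverses of [1], in which the regularized factors are applied last. No ordering of the poles is needed here.

**Corollary 1** (cf. [1, Corollary 1])**.** *The generalized B-spline $\beta_{\mathrm L}=Q(\mathrm D)\beta_{\boldsymbol\alpha}$ is supported in $[0,N]$ and, for all $\varphi\in\mathcal S$,*

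$$\mathrm L^{-1*}\Delta^*_{\boldsymbol\alpha}\varphi=\beta_{\mathrm L}^\vee*\varphi,\qquad \Delta_{\boldsymbol\alpha}\mathrm L^{-1}\varphi=\beta_{\mathrm L}*\varphi.$$

*Proof.* Apply $Q(-\mathrm D)$ to (6), and take $f=Q(\mathrm D)\varphi$ in (7). In each case, transfer the derivatives to the B-spline, which does not enlarge its support. ∎

### B. Decoupling of the process

Let $\widehat{\mathscr P}_s(\varphi)=\mathbb E\{e^{j\langle s,\varphi\rangle}\}$ be the characteristic functional of a generalized process $s$. For complex-valued processes, the real part of the pairing is understood. The functional $\widehat{\mathscr P}_w$ of a white noise is shift-invariant and factorizes over functions with disjoint supports.

**Proposition 1** (cf. [1, Proposition 1])**.** *Let $s$ be a generalized process with $\widehat{\mathscr P}_s(\varphi)=\widehat{\mathscr P}_w(\mathrm L^{-1*}\varphi)$. Then $u=\Delta_{\boldsymbol\alpha}s$ is a stationary generalized process with*

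$$\widehat{\mathscr P}_u(\varphi)=\widehat{\mathscr P}_w(\beta_{\mathrm L}^\vee*\varphi).$$

*Moreover, $\langle u,\psi_1\rangle$ and $\langle u,\psi_2\rangle$ are independent whenever the supports of $\psi_1,\psi_2\in\mathcal S$ are more than $N$ apart.*

*Proof.* Since $\Delta^*_{\boldsymbol\alpha}$ is $\mathcal S$-continuous, $\langle u,\varphi\rangle=\langle s,\Delta^*_{\boldsymbol\alpha}\varphi\rangle$ defines a generalized process. Corollary 1 gives its characteristic functional, which is shift-invariant because convolution commutes with shifts.

The functions $\beta^\vee_{\mathrm L}*\psi_i$ are supported in the disjoint sets $\operatorname{supp}\psi_i+[-N,0]$. Hence $\widehat{\mathscr P}_u(\xi_1\psi_1+\xi_2\psi_2)=\widehat{\mathscr P}_u(\xi_1\psi_1)\,\widehat{\mathscr P}_u(\xi_2\psi_2)$ for all scalars $\xi_1,\xi_2$, which is the claimed independence. ∎

## IV. Illustration and Comparison

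### A. Lévy processes

For $\alpha=0$ and $\varphi_0=\delta$, the kernel is $h(t,\tau)=\mathbf 1_+(t-\tau)-\mathbf 1_+(-\tau)$. Thus $\mathrm If(t)=\int_0^tf$ is the integrator that generates Lévy processes, and (8) says that

$$\int_0^t-\int_0^{t-1}=\int_{t-1}^t.$$

The general case only adds an exponential weight and replaces the lower limit $0$ by $-\infty$, by $+\infty$, or by a weighted average of finite limits.

### B. Comparison with earlier arguments

Let $\mathrm P_\alpha=\mathrm D-\alpha\,\mathrm{Id}$. The factorization argument relies on the three relations

$$\Delta_\alpha y=\beta_\alpha*\mathrm P_\alpha y,\qquad \mathrm P_\alpha\mathrm I=\mathrm{Id},\qquad \mathrm I^*\mathrm P_\alpha^*=\mathrm{Id}.$$

Starting from the definitions, the first calls for the fundamental theorem of calculus, the second for differentiating the output of $\mathrm I$, and the third for an integration by parts or a duality argument. The operator $\mathrm P_\alpha$, which does not occur in the theorem, is introduced only to be cancelled. Equation (8) replaces all three relations.

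The proof in [1] needs the Fourier representations of the regularized inverses, the transform of the B-spline, and a cancellation at the singular frequency. For (7), it must also accommodate non-integrable inputs. Already in the example above, $\mathrm I\varphi$ generally has nonzero limits at $\pm\infty$. Equation (8) replaces these steps as well.

What remains is common to all three proofs: the operators must be composable, convolutions commute, and a bounded compactly supported kernel is stable.

## V. Conclusion

The first-order inverses with a given pole differ only through a function $c$ of the input variable, and a finite difference in the output variable removes it. This one cancellation yields both localization identities, for every order, pole configuration, and admissible boundary functional. It also explains why the law of the generalized increments does not depend on the boundary conditions.

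## Appendix: Other Forms of the Regularized Inverse

Nothing below is used in Section III. We extend the theorem to distributional boundary functionals and check that (4) agrees with the other descriptions of the operators in [1].

Let $\alpha=j\omega_0$, and let $\varphi_0$ be any compactly supported distribution with $\langle\varphi_0,e_\alpha\rangle=1$. Put $q=\rho^\vee*(\varphi_0-\delta)$. This distribution vanishes far to the right, and far to the left it equals $e^{-\alpha\tau}\langle\varphi_0-\delta,e_\alpha\rangle=0$. It is therefore compactly supported.

Let $h_\delta$ be the kernel (5) for the boundary functional $\delta$. Subtracting the two instances of (3) gives

$$h(t,\cdot)=h_\delta(t,\cdot)-e^{\alpha t}q,\qquad \mathrm If(t)=\int_0^te^{\alpha(t-\tau)}f(\tau)\,\mathrm d\tau-\langle q,f\rangle\,e^{\alpha t}.\tag{10}$$

*1) Distributional boundary functionals.* If $\varphi_0$ is not a measure, replace $\mathcal X$ by $\mathcal X\cap C^\infty$ and read integrals in $\tau$ as distributional pairings. This space contains $\mathcal S$ and is preserved by the first-order inverses, the differences, and the B-spline convolutions. The term $e^{\alpha t}q$ drops out of (8), so Theorem 1 and its proof carry over.

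*2) Non-integrable inputs.* In [1], the output $y=\mathrm If$ is required to satisfy $\mathrm P_\alpha y=f$ and $\langle y,\varphi_0\rangle=0$ for every input. Formula (10) gives the first equation. It also shows that $y$, near $\operatorname{supp}\varphi_0$, depends only on the values of $f$ in a bounded interval. To verify the second equation, we may therefore multiply $f$ by a smooth cutoff and use (3).

Two solutions of the first equation differ by a multiple of $e_\alpha$, which the second equation forces to vanish. Thus (4) is the only extension of (3) that meets these requirements.

*3) Fourier expressions.* Since $(-\mathrm D-\alpha)q=\varphi_0-\delta$, we have $j(\omega-\omega_0)\langle q,e_{j\omega}\rangle=\hat\varphi_0(-\omega)-1$. Taking $f=e_{j\omega}$ in (10) then gives

$$H(t,\omega):=\langle h(t,\cdot),e_{j\omega}\rangle=\frac{e^{j\omega t}-e^{j\omega_0t}\,\hat\varphi_0(-\omega)}{j(\omega-\omega_0)},$$

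with the value at $\omega_0$ defined by continuity. Consequently, for $\varphi\in\mathcal S$,

$$\mathrm I\varphi(t)=\int_{\mathbb R}\hat\varphi(\omega)H(t,\omega)\,\frac{\mathrm d\omega}{2\pi},$$

$$\widehat{\mathrm I^*\varphi}(\omega)=\int_{\mathbb R}\varphi(t)H(t,-\omega)\,\mathrm dt=\frac{\hat\varphi(\omega)-\hat\varphi(-\omega_0)\,\hat\varphi_0(\omega)}{-j(\omega+\omega_0)}.$$

The interchanges are legitimate because $\int|h_\delta(t,\tau)|\,\mathrm d\tau=|t|$ and the term $e^{\alpha t}q$ is separable. These are the Fourier-based definitions in [1, Appendix], under our normalization $\hat\varphi_0(-\omega_0)=1$.

## References

[1] M. Unser, P. D. Tafti, A. Amini, and H. Kirshner, "A unified formulation of Gaussian versus sparse stochastic processes—Part II: Discrete-domain theory," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014. Numbering follows arXiv:1108.6152.

[2] M. Unser, P. D. Tafti, and Q. Sun, "A unified formulation of Gaussian versus sparse stochastic processes—Part I: Continuous-domain theory," *IEEE Trans. Inf. Theory*, vol. 60, no. 3, 2014. arXiv:1108.6150.

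[3] M. Unser and P. D. Tafti, *An Introduction to Sparse Stochastic Processes*. Cambridge University Press, 2014.

[4] M. Unser and T. Blu, "Cardinal exponential splines: Part I—Theory and filtering algorithms," *IEEE Trans. Signal Process.*, vol. 53, no. 4, 2005.

[5] A. Amini, U. S. Kamilov, E. Bostan, and M. Unser, "Bayesian estimation for continuous-time sparse stochastic processes," *IEEE Trans. Signal Process.*, vol. 61, no. 4, 2013. arXiv:1210.5394.

[6] L. Dadi, S. Aziznejad, and M. Unser, "Generating sparse stochastic processes using matched splines," *IEEE Trans. Signal Process.*, vol. 68, 2020. arXiv:2008.03181.

[7] M. Unser, J. Fageot, and J. P. Ward, "Splines are universal solutions of linear inverse problems with generalized TV regularization," *SIAM Rev.*, vol. 59, no. 4, 2017. arXiv:1603.01427.
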